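\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry,hyperref}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Universality in Existential Closedness]{Universality and Undecidability in Modular Existential Closedness}
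\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adequacy of the Ax--Schanuel inequality for the $j$-function means that every broad variety contains a solution of the differential equation of $j$. Aslanyan recently proved that every free and broad variety meets the graph of $j$ itself over $\C\setminus\R$, and asked which of them meet the graph over the upper half-plane. We show that there is no effective criterion. Every effectively open subset of $\C^d$ is the solvability locus of a family of free, strongly broad, split varieties defined over $\Q$, and with one real coefficient every open set occurs. The problem is undecidable even when the arguments of $j$ satisfy only one algebraic relation. Without freeness we also prove undecidability for $j$ with its derivatives over $\C\setminus\R$, and for nonsingular systems of complex exponential equations.
\end{abstract}

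\maketitle
\tableofcontents

\section{Introduction}

An Existential Closedness statement says that a system of equations has a solution unless it is overdetermined. In differential fields this principle holds for the main examples. Kirby \cite{Kir} proved it for the exponential differential equation. For the equation of the $j$-function, Aslanyan \cite{Asl1} defined \emph{broad} varieties and showed that the Ax--Schanuel inequality is adequate precisely when each of them contains a solution in a differentially closed field. That they do was proved in \cite{AEK}. Broadness is a finite list of dimension inequalities, so it can be checked by an algorithm.

It is natural to look for a criterion of the same kind for the function $j:\HH\to\C$ on the upper half-plane. Aslanyan and Kirby \cite{AK} conjectured that a free and broad variety $V\subseteq\C^n\times\C^n$ meeting $\HH^n\times\C^n$ must meet
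\[
\Gamma_+:=\{(z_1,\dots,z_n,j(z_1),\dots,j(z_n)):z_k\in\HH\}.
\]
This is true when $V$ projects dominantly to the first factor, by Eterovi\'c and Herrero \cite{EH}. It is also true when $V$ is \emph{split}, that is $V=L\times W$, and $L$ is defined by $\mathrm{PSL}_2(\R)$-relations, by Gallinaro \cite{Gal}.

In \cite{Asl2} Aslanyan proves the conjecture in full after extending $j$ to $\HH^\pm:=\C\setminus\R$. He also gives counterexamples to the original statement, and shows that excluding countably many semialgebraic relations does not repair it. This leaves the following question, raised in \cite[\S1.3]{Asl2}.

\begin{question}\label{q}
Which free and broad varieties meeting $\HH^n\times\C^n$ intersect $\Gamma_+$?
\end{question}

It is suggested there that an answer may need conditions which are not semialgebraic, as for the real exponential function. Real exponentiation is o-minimal, so its solvability loci have finitely many connected components. Our main result shows that Question \ref{q} has no such tameness. Call $U\subseteq\C^d$ \emph{effectively open} if it is the union of a computably enumerable set of open polydiscs with centres in $\Q(i)^d$ and rational radii.

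\begin{theorem}[Universality]\label{main}
Let $U\subseteq\C^d$ be effectively open. There are $n$, a variety $W\subseteq\C^n$ and a parametric family $(L_t)_{t\in\C^d}$ of varieties in $\C^n$, both defined over $\Q$, such that $V_t:=L_t\times W$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $t$, the variety $V_t$ is free and strongly broad and meets $\HH^n\times\C^n$.
\item If $t\notin U$ then $V_t\cap\Gamma_+=\emptyset$.
\item If $t\in U$ then $V_t\cap\Gamma_+$ is Zariski dense in $V_t$.
\end{enumerate}
The same holds for an arbitrary open set $U$, with $n$ depending only on $d$, if the family $(L_t)$ is allowed to be defined over $\Q(\rho)$ for one real number $\rho$.
\end{theorem}

Thus any closed set, for instance a Cantor set or the Mandelbrot set, is the set of parameters at which the conjecture of \cite{AK} fails in some algebraic family.

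\begin{corollary}\label{undec}
For some fixed $n$, no algorithm decides whether a free, strongly broad, split subvariety of $\C^{2n}$, defined over $\Q$ and meeting $\HH^n\times\C^n$, intersects $\Gamma_+$.
\end{corollary}

By \cite{EH} the answer is always positive when the arguments of $j$ satisfy no algebraic relation. A single relation is enough for undecidability.

\begin{theorem}\label{hyper}
Consider the free and strongly broad varieties $V\subseteq\C^{13}\times\C^{13}$, defined over $\Q(i)$ and meeting $\HH^{13}\times\C^{13}$, whose projection to the first factor has dimension $12$. No algorithm decides whether such a variety intersects $\Gamma_+$.
\end{theorem}

The differential axioms of \cite{Kir,Asl1} do not assume freeness. For their literal complex analogues we obtain undecidability with no restriction to a half-plane.

\begin{theorem}\label{nonfree}
Neither of the following problems is decidable.
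\begin{enumerate}[label=\textup{(\alph*)}]
\item Given an $E_j'$-broad variety over $\Q$, does it meet the graph of $(j,j',j'')$ over $\HH^\pm$?
\item Given a rotund variety in $\C^{15}\times(\C^\times)^{15}$, defined over $\Q(\pi i)$ and with additive projection of dimension $14$, does it meet the graph of $\exp$?
\end{enumerate}
\end{theorem}

The dimension of the projection in (b) is again the largest possible, by the theorem of Brownawell and Masser \cite{BM} on dominant projections.

These results are all negative. We do not settle Zilber's Exponential-Algebraic Closedness conjecture \cite{Zil,BK}, his quasiminimality conjecture, or Existential Closedness with derivatives for free varieties over $\HH^\pm$. Concerning the first, we only observe in Proposition \ref{arith} that it has an arithmetic consequence already in dimension four.

The proofs reduce from Hilbert's tenth problem. Using a periodic function to force variables close to integers is Richardson's idea \cite{Ric}. Using an auxiliary variable in $\HH$ to impose an inequality comes from the counterexample in \cite[\S1.3]{Asl2}. Undecidability is well known for arbitrary systems of exponential equations, where one may simply impose a Diophantine equation on integers, but the resulting systems are overdetermined. The work here lies in encoding arithmetic while keeping the hypotheses of Existential Closedness.

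\subsection*{Outline of the paper}
Section \ref{prelim} collects the definitions and the results we quote. Theorem \ref{main} and Corollary \ref{undec} are proved in Section \ref{univ}, Theorem \ref{hyper} in Section \ref{one}, and Theorem \ref{nonfree} in Section \ref{nf}.

\subsection*{Notation and conventions}
\begin{itemize}[leftmargin=0.5cm]
\item Varieties are irreducible and are identified with their complex points.
\item For a tuple $x$ we write $|x|:=\max_k|x_k|$.
\item The coordinates of the two factors of $\C^n\times\C^n$ are called \emph{arguments} and \emph{values}. For $I\subseteq\{1,\dots,n\}$, the map $\pr_I$ keeps the arguments and values with index in $I$.
\item We set $j_0:=j(2i)=287496$.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Broad and free varieties}
The extension of $j$ to $\HH^\pm$ is given by $j(-z)=j(z)$, and its fibres are the $\PGL_2(\Z)$-orbits. Two points are in the same $\PGL_2(\Q)$-orbit if and only if their $j$-values satisfy a \emph{modular relation} $\Phi_N=0$. The polynomials $\Phi_N$ are irreducible, $\Phi_1=X-Y$, and for $N\ge2$ the degree of $\Phi_N$ in each variable is at least $3$. Hence the graph of a M\"obius map other than the identity satisfies no modular relation.

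\begin{definition}[\cite{Asl1,Asl2}]
A variety $V\subseteq\C^n\times\C^n$ is \emph{broad} if $\dim\pr_IV\ge|I|$ for all non-empty $I$, and \emph{strongly broad} if all these inequalities are strict. It is \emph{free} if no coordinate is constant on $V$, no two arguments satisfy a $\PGL_2(\Q)$-relation on $V$, and no two values satisfy a modular relation on $V$.
\end{definition}

We use the following form of Ax--Schanuel, and only to obtain Zariski density.

\begin{theorem}[Pila--Tsimerman \cite{PT}]\label{AS}
Let $M\subseteq\Gamma_+\subseteq\C^{2n}$ be a connected complex submanifold on which no value is constant and no two values satisfy a modular relation identically. Then the Zariski closure of $M$ has dimension at least $n+\dim M$.
\end{theorem}

\subsection{Estimates for $j$}
By the $q$-expansion, if $\im v$ is large enough then
\begin{equation}\label{growth}
|j(v)|\ge\tfrac12e^{2\pi\im v}.
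\end{equation}

\begin{lemma}\label{near}
There is a positive integer $C_0$ such that
\[
\dist(x,2i+\Z)\le C_0|j(x)-j_0|\qquad\text{whenever }\im x\ge1.
\]
\end{lemma}
\begin{proof}
By periodicity we may assume $|\re x|\le1/2$. This region lies in the closure of the standard fundamental domain, so the only zero of $j-j_0$ on it is $2i$, and this zero is simple. The function $(x-2i)/(j(x)-j_0)$ is therefore continuous there. It tends to $0$ at infinity by \eqref{growth}, so it is bounded.
\end{proof}

\subsection{Diophantine sets}

\begin{theorem}\label{dprm}
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Davis--Putnam--Robinson--Matiyasevich, see \cite{Mat})} Every computably enumerable subset of $\Z^k$ is the projection to the first $k$ coordinates of the set of integer zeros of a polynomial over $\Z$.
\item \textup{(Sun \cite{Sun})} No algorithm decides whether a polynomial over $\Z$ in $11$ variables has an integer zero.
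\end{enumerate}
\end{theorem}

Part (b) is needed only for the explicit dimensions in Theorems \ref{hyper} and \ref{nonfree}.

\section{Universality}\label{univ}

In this section we construct the varieties of Theorem \ref{main}. The variety $W$ will say that certain arguments are close to the orbit of $2i$, with an error controlled by one further argument $v$. The variety $L_t$ will impose inequalities, which make $\im v$ so large that the error cannot affect a given Diophantine equation.

\subsection{Inequalities with rational coefficients}
To work over $\Q$ we replace the constant $i$ by a variable $x_0=\alpha+i\beta\in\HH$, subject to
\begin{equation}\tag{C1}\label{C1}
(2x_0+1)^2,\quad-(2x_0-1)^2,\quad x_0^3+5x_0,\quad-x_0^3-3x_0\ \in\ \HH.
\end{equation}
These conditions say that $|\alpha|<1/2$ and $3\alpha^2+3<\beta^2<3\alpha^2+5$. They hold at $x_0=2i$, and they imply $\sqrt3<\beta<5/2$.

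We write $h\prec c$ for the four conditions
\[
c+h,\quad c-h,\quad c+x_0h,\quad c-x_0h\ \in\ \HH.
\]

\begin{lemma}\label{prec}
If $x_0\in\HH$ satisfies \eqref{C1} and $h\prec c$, then $|h|<2\im c$. In particular, $h\prec x_0$ implies $|h|<5$. If $x_0=2i$, then $h\prec x_0$ is equivalent to $|\re h|<1$ and $|\im h|<2$.
\end{lemma}
\begin{proof}
The relation $h\prec c$ means that $|\im h|<\im c$ and $|\beta\re h+\alpha\im h|<\im c$. Hence $|\re h|<\frac{3}{2\beta}\im c<\im c$, and all the assertions follow.
\end{proof}

\subsection{The construction}
Let $U\subseteq\C^d$ be effectively open, and fix an enumeration of polydiscs with union $U$. Let $S$ be the set of $(q,a,b)\in\Z\times\Z^d\times\Z^d$, with $q\ge1$, for which the closed polydisc
\[
\{t\in\C^d:|qt-a-2ib|\le6\}
\]
is contained in one of the enumerated polydiscs. The set $S$ is computably enumerable. By Theorem \ref{dprm}(a) it is the projection to the first $2d+1$ coordinates of the integer zeros of some $P\in\Z[u_1,\dots,u_m]$. Here $P\neq0$, and we may assume $m>2d+1$. Multiplying $P$ by $2u_m-1$ does not change its integer zeros, so we may also assume that $P$ is non-constant and vanishes when $u_m=1/2$.

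Take variables $x=(x_0,\dots,x_m)$ and $v$, and put
\[
u_k:=x_k-x_0\quad(1\le k\le m),\qquad h_l:=u_1t_l-u_{1+l}-x_0u_{1+d+l}\quad(1\le l\le d).
\]
In addition to \eqref{C1}, consider the following conditions for $1\le k\le m$ and $1\le l\le d$:
\begin{gather}
3x_k-2x_0\in\HH,\tag{C2}\label{C2}\\
v-Ax_0\in\HH,\qquad u_k\prec v,\qquad t_l\prec v,\tag{C3}\label{C3}\\
10P(u)\prec x_0,\qquad h_l\prec x_0.\tag{C4}\label{C4}
\end{gather}
Here $A$ is a large integer, depending only on $P$ and $d$, which is fixed in the proof of Proposition \ref{empty}. Together, \eqref{C1}--\eqref{C4} have the form
\[
f_\nu(x,v,t)\in\HH\qquad(1\le\nu\le r)
\]
with $f_\nu\in\Z[x,v,t]$. For every fixed $t$, each $f_\nu$ is a non-constant polynomial in $(x,v)$. This is immediate in the linear coordinates $(x_0,u,v)$, as $P$ is non-constant and $h_l$ contains the term $-u_{1+l}$.

Let $n:=m+2+2r$. Name the arguments $x_0,\dots,x_m,v,s_1,s_1',\dots,s_r,s_r'$, and let $y_0,\dots,y_m,w$ be the values corresponding to $x_0,\dots,x_m,v$. Define
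\begin{align*}
L_t&:\quad s_\nu+s_\nu'=f_\nu(x,v,t)&&(1\le\nu\le r),\\
W&:\quad w\,(y_k-j_0)=k+1&&(0\le k\le m).
\end{align*}
The variety $L_t$ is parametrised by $(x,v,s)$, and $W$ by $w\in\C^\times$ and the remaining $2r$ values. So $V_t=L_t\times W$ is irreducible and
\begin{equation}\label{dim}
\dim V_t=(m+2+r)+(1+2r)=n+1+r.
\end{equation}
Since $\HH+\HH=\HH$, a point $(x,v)\in\HH^{m+2}$ extends to a point of $L_t\cap\HH^n$ if and only if it satisfies \eqref{C1}--\eqref{C4}.

\begin{lemma}\label{open}
Let $t\in\C^d$ and let $p=(q,a,b,\dots)\in\R^m$ be a zero of $P$. Suppose that each coordinate $h$ of $qt-a-2ib$ satisfies $|\re h|\le1/2$ and $|\im h|\le1$. Then there are a neighbourhood $N\subseteq\HH^{m+1}$ of $x^*:=(2i,2i+p_1,\dots,2i+p_m)$ and $T_0>0$ such that \eqref{C1}--\eqref{C4} hold whenever $x\in N$ and $\im v>T_0$.
\end{lemma}
\begin{proof}
Conditions \eqref{C1}, \eqref{C2} and \eqref{C4} are open and do not involve $v$. They hold at $x^*$, by Lemma \ref{prec}, and hence on a bounded neighbourhood $N$. For $x\in N$, condition \eqref{C3} holds once $\im v$ is large enough.
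\end{proof}

\begin{proposition}\label{geom}
For every $t\in\C^d$, the variety $V_t$ is free and strongly broad and meets $\HH^n\times\C^n$.
\end{proposition}
\begin{proof}
Any two arguments are algebraically independent on $L_t$. For the pair $s_\nu,s_\nu'$ this holds because $f_\nu$ is non-constant, and for the other pairs it is clear. No value is constant on $W$. Any two of $y_0,\dots,y_m,w$ are related by a M\"obius map other than the identity, and all other pairs of values are independent. So $V_t$ is free.

Let a non-empty set $I$ consist of $e$ indices belonging to $x_0,\dots,x_m,v$ and $e'$ others. Then
\[
\dim\pr_IL_t\ge\max(e,1),\qquad\dim\pr_IW=e'+\min(e,1).
\]
The sum is at least $|I|+1$, so $V_t$ is strongly broad.

Finally, apply Lemma \ref{open} with $q=1$, $a=\re t$, $b=\frac12\im t$ and $p_m=1/2$. It gives a point of $L_t\cap\HH^n$.
\end{proof}

\subsection{Intersection with the graph}

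\begin{proposition}\label{empty}
If $V_t\cap\Gamma_+\ne\emptyset$ then $t\in U$.
\end{proposition}
\begin{proof}
Take a point of the intersection and put $T:=\im v$. Its arguments satisfy \eqref{C1}--\eqref{C4}. Implied constants below depend only on $P$ and $d$.

By \eqref{C3} and Lemma \ref{prec},
\[
T>A,\qquad|u|<2T,\qquad|t|<2T.
\]
By \eqref{C1} and \eqref{C2}, $\im x_k>2/\sqrt3>1$ for $0\le k\le m$. The equations of $W$ and \eqref{growth} give $|j(x_k)-j_0|\le2(m+1)e^{-2\pi T}$. By Lemma \ref{near} there are integers $p_0,\dots,p_m$ with
\[
x_k=2i+p_k+O(e^{-2\pi T}).
\]
For large $A$ we have $p_0=0$, since $|\re x_0|<1/2$. Write $p=(p_1,\dots,p_m)=(q,a,b,\dots)$. Then $u=p+O(e^{-2\pi T})$, and therefore
\[
P(u)-P(p)=O(T^{\deg P}e^{-2\pi T}),\qquad h_l-(qt_l-a_l-2ib_l)=O(Te^{-2\pi T}).
\]
We fix $A$ so large that the preceding steps are valid and these errors have modulus less than $1/2$ whenever $T>A$.

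By \eqref{C4} and Lemma \ref{prec}, $|P(u)|<1/2$ and $|h_l|<5$. Hence the integer $P(p)$ is zero, so $(q,a,b)\in S$. Moreover $|qt-a-2ib|<6$. By the definition of $S$ we get $t\in U$.
\end{proof}

\begin{proposition}\label{dense}
If $t\in U$ then $V_t\cap\Gamma_+$ is Zariski dense in $V_t$.
\end{proposition}
\begin{proof}
The point $t$ lies in one of the enumerated open polydiscs. For a positive integer $q$, choose $a,b\in\Z^d$ with $|q\re t-a|\le1/2$ and $|q\im t-2b|\le1$. If $q$ is large then $(q,a,b)\in S$, so this tuple extends to an integer zero $p$ of $P$. Put $p_0:=0$, and let $N,T_0$ be given by Lemma \ref{open}.

Let $\varphi$ be the local inverse of $j$ with $\varphi(j_0)=2i$, and set
\[
x_k(v):=p_k+\varphi\Big(j_0+\frac{k+1}{j(v)}\Big)\qquad(0\le k\le m).
\]
After increasing $T_0$, these functions are holomorphic and non-constant on $\im v>T_0$, and $x(v)\in N$ there. Put $F_\nu(v):=f_\nu(x(v),v,t)\in\HH$. The set
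\[
\{(v,s)\in\C^{1+r}:\im v>T_0,\ 0<\im s_\nu<\im F_\nu(v)\text{ for all }\nu\}
\]
is non-empty, open and connected. Taking $x=x(v)$ and $s_\nu'=F_\nu(v)-s_\nu$, and applying $j$, we see that it parametrises a connected manifold $M\subseteq V_t\cap\Gamma_+$ of dimension $1+r$.

No argument, and hence no value, is constant on $M$. Suppose that two values satisfy a modular relation identically on $M$. They are not both among $y_0,\dots,y_m,w$, because such a pair traces out an infinite subset of the graph of a non-identity M\"obius map. As $\PGL_2(\Q)$ is countable, the two corresponding arguments are related on $M$ by a fixed $g\in\PGL_2(\Q)$. One of them is $s_\nu$ or $s_\nu'$. Varying $s_\nu$ alone shows that the pair must be $\{s_\nu,s_\nu'\}$, say with $s_\nu'=gs_\nu$. For fixed $v$, the map $g$ is then $s\mapsto F_\nu(v)-s$. This is impossible, since $g(0)=F_\nu(v)$ is not real.

By Theorem \ref{AS}, the Zariski closure of $M$ has dimension at least $n+1+r$. By \eqref{dim} it equals $V_t$.
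\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For effectively open $U$, combine Propositions \ref{geom}, \ref{empty} and \ref{dense}.

For the last assertion, let $D_0,D_1,\dots$ be a computable list of all open polydiscs in $\C^d$ with centres in $\Q(i)^d$ and rational radii. The set
\[
\mathcal U:=\bigcup_{k\ge0}D_k\times\big\{\rho\in\C:4^k\re\rho\in(\tfrac12,\tfrac34)+\Z\big\}\subseteq\C^{d+1}
\]
is effectively open, so it gives a family $(V_{t,\rho})$ over $\Q$. Write a given open set as $U=\bigcup_{k\in E}D_k$. Let
\[
\rho:=\sum_{k\ge0}\epsilon_k4^{-k-1},
\]
where $\epsilon_k=2$ for $k\in E$ and $\epsilon_k=1$ otherwise. The fractional part of $4^k\rho$ lies in $\epsilon_k/4+[1/12,1/6]$, so it belongs to $(1/2,3/4)$ exactly when $k\in E$. Thus $U=\{t:(t,\rho)\in\mathcal U\}$, and $(V_{t,\rho})_{t\in\C^d}$ is the required family.
\end{proof}

\begin{proof}[Proof of Corollary \ref{undec}]
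Let $K\subseteq\mathbb N$ be computably enumerable but not computable. Apply Theorem \ref{main} to the union of the discs of radius $1/2$ centred at the elements of $K$. For $e\in\mathbb N$, the variety $V_e$ is defined over $\Q$, and it meets $\Gamma_+$ if and only if $e\in K$.
\end{proof}

\begin{remark}
Leaving the derivative coordinates unconstrained gives the same results for the graph of $(j,j',j'')$ over $\HH$.
\end{remark}

\section{A single relation between the arguments}\label{one}

In this section we prove Theorem \ref{hyper}. Only one inequality is now available. It must both select the points $2i+\Z$ from the orbit of $2i$ and test the Diophantine equation.

\subsection{Combining the inequalities}
Let $m:=11$ and let $P\in\Z[u_1,\dots,u_m]$ be non-zero. As before, we multiply $P$ by $2u_m-1$, so that it has a real zero and degree $e\ge1$. The constant $C_0$ is that of Lemma \ref{near}.

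\begin{lemma}\label{psi}
From $P$ one can compute a polynomial $\Psi\in\Q(i)[u_1,\dots,u_m]$ of degree $2e+1$ and an integer $A\ge2m(m+1)C_0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\im\Psi(p)=\frac12-P(p)^2$ for $p\in\R^m$.
\item If $-2\le\im u_k\le\frac1{2m+2}$ for all $k$, and $\im u_k\le-1$ for some $k$, then $\im\Psi(u)<0$.
\item If $|u-p|\le C_0m/(AR^{2e})$, where $R:=\max(1,|u_1+2i|,\dots,|u_m+2i|)$, then $|\Psi(u)-\Psi(p)|<\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi(\xi):=\xi^{2e+1}+D\xi$. On the strip $|\im\xi|\le2m+2$ we have $\re(\xi^{2e})\sim(\re\xi)^{2e}$ as $|\re\xi|\to\infty$. So for a large integer $D$ we have $\re\psi'(\xi)\ge1+(\re\xi)^{2e}$ throughout the strip. For $\alpha\in\R$ and $\frac12\le\beta\le2m+2$ it follows that
\begin{equation}\label{neg}
\im\psi(\alpha-i\beta)=-\int_0^\beta\re\psi'(\alpha-is)\,ds\le-\tfrac12(1+\alpha^{2e}).
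\end{equation}
The linear forms $\ell_k(u):=u_k+(u_1+\dots+u_m)$ are linearly independent. For a positive integer $B$, put
\[
\Psi(u):=B\sum_{k=1}^m\psi(\ell_k(u))+i\big(\tfrac12-P(u)^2\big).
\]
This polynomial has degree $2e+1$ and satisfies (i).

Each $\ell_k$ has coefficients at least $1$, with sum $m+1$. On the region in (ii) we therefore have $-2m-2\le\im\ell_k(u)\le-\frac12$ for every $k$. By \eqref{neg},
\[
\im\Psi(u)\le-\frac B2\sum_k\big(1+(\re\ell_k(u))^{2e}\big)+\tfrac12+|P(u)|^2.
\]
Since $\im u$ is bounded and the $\ell_k$ are independent, $\frac12+|P(u)|^2$ is at most a constant multiple of the sum. So (ii) holds for large $B$.

The first derivatives of $\Psi$ are $O(R^{2e})$ within distance $1$ of $u$, so (iii) holds for large $A$.

For given $D,B,A$, properties (ii) and (iii) are first-order sentences about the real field. By Tarski's theorem they can be tested, and a search finds suitable integers.
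\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem \ref{hyper}]
Take the $13$ arguments $x_0,\dots,x_m,x_*$ and the corresponding values $y_0,\dots,y_m,y_*$. Put $u_k:=x_k-2i$ for $1\le k\le m$, and
\[
Q:=A(x_0+i)\prod_{k=1}^m(x_k+i)^{2e}.
\]
Define $V$ by
\[
x_*=\Psi(u),\qquad Q\cdot(y_k-j_0)=k\quad(1\le k\le m).
\]
It is parametrised by $(x_0,\dots,x_m,y_0,y_*)$ with $Q\ne0$. Hence it is irreducible, and its projection to the arguments has dimension $12$. Taking $u$ to be a real zero of $P$ and using Lemma \ref{psi}(i), we see that $V$ meets $\HH^{13}\times\C^{13}$.

No coordinate is constant on $V$. There is no M\"obius relation between two arguments, because $\Psi$ is a polynomial of degree at least $3$. Any two of $y_1,\dots,y_m$ are related by a non-identity affine map, and the other pairs of values are independent. Thus $V$ is free.

Let $I$ be a non-empty set of indices and $I':=I\cap\{1,\dots,m\}$. If $I'\ne\emptyset$, the function field of $\pr_IV$ contains the $x_k$ with $k\in I'$, the function $Q$, and the $y_k$ with $k\in I\setminus I'$. These $|I|+1$ functions are algebraically independent, since $Q$ depends on $x_0$. If $I'=\emptyset$, use instead the $y_k$ with $k\in I$ and any one argument with index in $I$. Thus $V$ is strongly broad.

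By Theorem \ref{dprm}(b), it remains to show that $V$ meets $\Gamma_+$ if and only if $P$ has an integer zero.

Take a point of $V\cap\Gamma_+$. As $|x+i|\ge\max(1,|x|)$ on $\HH$, we have $|Q|\ge AR^{2e}$, with $R$ as in Lemma \ref{psi}. By Lemma \ref{near}, for each $1\le k\le m$ either $-2<\im u_k<-1$ or
\[
\dist(u_k,\Z)\le\frac{C_0m}{AR^{2e}}\le\frac1{2m+2}.
\]
If the first alternative held for some $k$, Lemma \ref{psi}(ii) would give $\im x_*<0$. So the second holds for all $k$. By (i) and (iii) of that lemma, there is $p\in\Z^m$ with
\[
0<\im x_*<1-P(p)^2.
\]
Hence $P(p)=0$.

Conversely, let $p$ be an integer zero of $P$. Consider the equations
\[
j(x_k)=j_0+\frac{\varepsilon k}{A\prod_{l=1}^m(x_l+i)^{2e}}\qquad(1\le k\le m).
\]
At $\varepsilon=0$ they have the nonsingular solution $x_k=p_k+2i$, at which $\im\Psi(u)=\frac12$. By the implicit function theorem, for all small $\varepsilon$ they have a solution in $\HH^m$ with $\Psi(u)\in\HH$. Taking $\varepsilon=1/(x_0+i)$ with $x_0\in\HH$ of large modulus gives a point of $V\cap\Gamma_+$.
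\end{proof}

\section{Derivatives and exponentiation}\label{nf}

We now turn to the classes of varieties which appear in the differential Existential Closedness axioms. Constant coordinates are allowed, so integers can be produced exactly. The Diophantine equation must still be tested without lowering the dimension.

\subsection{The $j$-function with derivatives}
Following \cite[\S5]{Asl1}, a variety $V\subseteq\C^{4n}$, with coordinates $(x_k,y_k,y_k',y_k'')$, is \emph{$E_j'$-broad} if its projection to the coordinates with index in $I$ has dimension at least $3|I|$ for every $I$.

\begin{proof}[Proof of Theorem \ref{nonfree}\textup{(a)}]
Let $P\in\Z[u_1,\dots,u_m]$ be non-constant. Use the indices $0,1,\dots,4m,*$. For $1\le k\le4m$ define rational functions
\[
\alpha_k:=\frac{y_0'}{y_k'},\qquad\beta_k:=\frac{y_0''-y_k''\alpha_k^2}{y_k'},\qquad\kappa_k:=\frac{\beta_k^2}{4\alpha_k^3},
\]
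and put $u_l:=\kappa_{4l-3}+\dots+\kappa_{4l}$. Let $V$ be the Zariski closure of the set given by
\[
y_k=j_0,\quad y_k'\ne0\quad(0\le k\le4m),\qquad x_*^2=P(u)^2-\tfrac12.
\]
The function $P(u)$ is a non-constant polynomial in $y_1'',\dots,y_{4m}''$ over the field generated by the other free coordinates. Thus $P(u)^2-\frac12$ is not a square, for a square root $X$ would be a polynomial with $(P(u)-X)(P(u)+X)=\frac12$. So $V$ is irreducible. The coordinates $x_k,y_k',y_k''$ for $0\le k\le4m$, together with $y_*,y_*',y_*''$, are algebraically independent on $V$. Hence $V$ is $E_j'$-broad.

Suppose $x_0,x_k\in\HH^\pm$ satisfy $j(x_0)=j(x_k)=j_0$. Then $j'$ vanishes at neither point. Moreover $x_k=gx_0$ for an integer matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $\epsilon=\pm1$. Differentiating $j\circ g=j$ twice shows that, on the graph,
\[
\alpha_k=g'(x_0)=\frac{\epsilon}{(cx_0+d)^2},\qquad\beta_k=g''(x_0)=\frac{-2\epsilon c}{(cx_0+d)^3},\qquad\kappa_k=\epsilon c^2.
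\]
All $\epsilon$ and $c$ occur, independently for the different $k$. By the four-square theorem, $u$ ranges over exactly $\Z^m$. For $u\in\Z^m$, the square roots of $P(u)^2-\frac12$ lie in $\HH^\pm$ if and only if $P(u)=0$. So $V$ meets the graph if and only if $P$ has an integer zero.
\end{proof}

\subsection{Complex exponentiation}
Let $V\subseteq\C^n\times(\C^\times)^n$ be a variety, with coordinates $(z,w)$. An integer matrix $M$ with $n$ columns defines a map $[M]$, which is linear in $z$ and monomial in $w$. The variety $V$ is \emph{rotund} if $\dim[M]V\ge\rank M$ for all $M$. It is \emph{free} if no non-trivial integer combination of the $z_k$, and no non-trivial Laurent monomial in the $w_k$, is constant on $V$.

\begin{lemma}\label{rot}
If the forms $\omega_k:=dz_k-dw_k/w_k$ are linearly independent at a general point of $V$, then $V$ is rotund.
\end{lemma}
\begin{proof}
At a general point, the entries of $M\omega$ span a space of dimension $\rank M$. They are pulled back along $[M]$, so $\dim[M]V\ge\rank M$.
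\end{proof}

\begin{proof}[Proof of Theorem \ref{nonfree}\textup{(b)}]
For non-constant $P\in\Z[u_1,\dots,u_{11}]$, define $V$ by
\begin{gather*}
w_1=\dots=w_{11}=1,\qquad w_{12}=2,\qquad z_{13}=z_{12}\,P\Big(\frac{z_1}{2\pi i},\dots,\frac{z_{11}}{2\pi i}\Big)^2,\\
z_{14}=\pi i\,w_{13},\qquad z_{15}(w_{14}-1)=1.
\end{gather*}
It is parametrised by $z_1,\dots,z_{12},w_{13},w_{14},w_{15}$ with $w_{14}\neq1$, and its additive projection has dimension $14$. In these parameters the matrix of the $\omega_k$ is triangular with non-zero diagonal. So $V$ is rotund by Lemma \ref{rot}.

On the graph of $\exp$, the first eleven equations say that $(z_1,\dots,z_{11})=2\pi i\,p$ for some $p\in\Z^{11}$. The next three give
\[
w_{13}=2^{P(p)^2},\qquad w_{14}=(-1)^{2^{P(p)^2}}.
\]
The last equation can be solved exactly when $w_{14}\ne1$, that is, when $P(p)=0$. Now apply Theorem \ref{dprm}(b).
\end{proof}

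The same triangular matrix shows that all the intersections in this proof are transversal. In particular, it is undecidable whether $15$ exponential polynomial equations in $15$ unknowns, with coefficients in $\Q(\pi i)$, have a nonsingular complex solution.

Exponential-Algebraic Closedness is the conjecture that every \emph{free} and rotund variety meets the graph of $\exp$. The integrality test used above is compatible with freeness, which gives the following.

\begin{proposition}\label{arith}
Assume Exponential-Algebraic Closedness for $n=4$. Then for every $c\in\C^\times$ there are infinitely many real roots $x$ of $\tan x=x$ such that $ce^{x^2}\notin\Z$.
\end{proposition}
\begin{proof}
We first recall why every complex root of $\sin x=x\cos x$ is real. If $x\ne0$ is a root, then $f(s):=\sin(xs)$ satisfies $f''=-x^2f$, $f(0)=0$ and $f'(1)=f(1)$. Integration by parts and the Cauchy--Schwarz inequality give
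\[
x^2\int_0^1|f|^2=\int_0^1|f'|^2-|f(1)|^2\ge0.
\]

Suppose that $ce^{x^2}\in\Z$ for all but finitely many roots $x$. Choose a non-zero polynomial $F$ with $F(2ix)=0$ for each exceptional root, and define $V$ by
\[
(2-z_1)w_1=2+z_1,\quad z_2=-\frac{z_1^2}4,\quad z_3=2\pi ic\,w_2,\quad z_4F(z_1)(w_3-1)=1.
\]
This variety is parametrised by a Zariski open set of tuples $(z_1,w_2,w_3,w_4)$. The functions $1$, $z_1$, $z_1^2$, $w_2$ and $1/(F(z_1)(w_3-1))$ are linearly independent, and $w_1,\dots,w_4$ are algebraically independent. So $V$ is free. In the basis $dz_1,dw_2/w_2,dw_3/w_3,dw_4/w_4$, the matrix of the $\omega_k$ is triangular with diagonal entries $-z_1^2/(4-z_1^2),-1,-1,-1$. So $V$ is rotund.

By assumption $V$ has a point on the graph of $\exp$. Writing $z_1=2ix$, the first equation becomes $\sin x=x\cos x$, and then $w_3=\exp(2\pi ic\,e^{x^2})$. Hence $F(z_1)(w_3-1)=0$, contradicting the last equation.
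\end{proof}

We do not know an unconditional proof of the conclusion of Proposition \ref{arith}.

\end{document}
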